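\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=27mm,bottom=27mm,left=30mm,right=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem A}
\newtheorem*{maincorollary}{Corollary B}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\EU}{EU}
\DeclareMathOperator{\PEU}{PEU}
\DeclareMathOperator{\StU}{StU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Br}{Br}
\title{Projective Realizations of Steinberg Groups over Group Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every Kähler group \(\Gamma\) and every odd prime \(p\), we construct a smooth complex projective surface whose fundamental group lies between a unitary Steinberg group over \(\F_p[\Gamma]\) and the corresponding elementary group modulo sign. All representations of this fundamental group in characteristic different from \(p\) have finite image, while in characteristic \(p\) it inherits the representations of \(\Gamma\). In particular, a surface with finite complex character varieties can have character varieties in characteristic \(p\) whose dimension grows quadratically with the rank.
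\end{abstract}

\section{Introduction}\label{sec:intro}

Fundamental groups of connected compact Kähler manifolds are called \emph{Kähler groups}. Serre showed that they include all finite groups \cite{Ser58}, and the problem of determining them is open. Jiang and Li proved that each of them is the fundamental group of a smooth projective variety \cite[Corollary~B]{JL26}. Many known restrictions come from linear representations. Simpson proved that \(\mathrm{SL}_n(\Z)\) is not Kähler for \(n\geq3\) \cite{Sim92}, and Klingler excluded lattices in simple \(p\)-adic groups \cite{Kli17}.

Representations in positive characteristic also influence the geometry. Brunebarbe, Klingler and Totaro obtained a symmetric differential from a representation with infinite image over any field \cite[Theorem~0.1]{BKT13}. Hu and Wu constructed infinite Kähler groups with no nontrivial complex representation, but these have none over any other field either \cite[Theorem~1 and Corollary~2]{HW26}. We give a construction that applies to an arbitrary Kähler group \(\Gamma\), keeps its representations in one characteristic \(p\), and leaves only finite images in all others.

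Give \(R=\F_p[\Gamma]\) the involution \(\bar g=g^{-1}\). By a \emph{skew-Hermitian module} we mean a finitely generated stably free left \(R\)-module \(M\) with a unimodular form \(\langle\ ,\ \rangle\), linear in the first variable, such that \(\langle y,x\rangle=-\overline{\langle x,y\rangle}\). A family of \(k\) orthogonal hyperbolic planes in \(M\) determines an elementary subgroup \(\EU(M)\) of the unitary group \(\Un(M)\), and a Steinberg group \(\StU(M)\) mapping onto it \cite{Pet05}. The definitions are recalled in Section~\ref{sec:roots}. Write \(\PEU(M)\) for the image of \(\EU(M)\) in \(\Un(M)/\{\pm1\}\). It contains the group \(\mathrm E_k(R)\) generated by the elementary matrices.

\begin{maintheorem}
Let \(\Gamma\) be a Kähler group, \(p\) an odd prime and \(k\geq12\). There are a skew-Hermitian \(\F_p[\Gamma]\)-module \(M\) with \(k\) orthogonal hyperbolic planes and a smooth connected complex projective surface \(Y\) such that the natural map \(\StU(M)\to\PEU(M)\) factors into surjections
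\[
 \StU(M)\longrightarrow\pi_1(Y)\longrightarrow\PEU(M).
\]
Every finite-dimensional representation of \(\pi_1(Y)\) over a field of characteristic different from \(p\) has finite image. If \(\Gamma\) is virtually abelian, then \(\pi_1(Y)\) is a perfect central extension of \(\PEU(M)\).
\end{maintheorem}

Let \(d\) be the rank of \(M\). A representation \(V\) of \(\Gamma\) of dimension \(s\) in characteristic \(p\) gives a projective representation of \(\pi_1(Y)\) on \(V\otimes_RM\), of dimension \(ds\). For irreducible \(V\), the resulting class determines \(V\) up to finitely many choices. Taking for \(\Gamma\) a surface group of genus two gives the following.

\begin{maincorollary}
For every odd prime \(p\) there are a smooth connected complex projective surface \(Y\) and an integer \(d\) with the following properties. Every complex representation of \(\pi_1(Y)\) has finite image. For every \(s\geq1\), the \(\mathrm{PGL}_{ds}\)-character variety of \(\pi_1(Y)\) over \(\overline{\F}_p\) has dimension greater than \(s^2\).
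\end{maincorollary}

Quadratic growth is what one finds for curves of genus at least two, yet no finite étale cover of \(Y\) maps onto a curve of positive genus. Theorem~A falls short of characterizing Kähler groups. It also does not determine the kernel of \(\pi_1(Y)\to\PEU(M)\), which is a quotient of an unstable unitary \(K_2\)-group.

The closest earlier construction known to us is Simpson's \cite{Sim93}, which produces families of local systems on projective varieties from the twisted cohomology of hyperplane sections. Carlson and Toledo used cyclic covers to represent fundamental groups of discriminant complements \cite{CT99}. Eyssidieux and Funar studied Kähler groups obtained from mapping class groups by killing powers of Dehn twists \cite{EF21}. Our representation combines these ideas. The main point is the upper bound on the fundamental group by a Steinberg group.

We realize \(\Gamma\) by a surface with a Lefschetz pencil and consider reduced divisors of large even degree on its smooth members. Each divisor defines a double cover. Its anti-invariant homology with coefficients in \(\F_p[\Gamma]\) is the module \(M\). The local monodromy at infinity is finite, so the parameter space has an orbifold compactification over which \(M\) extends. Let \(G\) be its fundamental group.

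By a theorem of Brendle, Margalit and Putman, the braids supported in a disc generate a finite subgroup of \(G\) that acts faithfully on \(M\). Two disjoint discs joined by a band give another such subgroup. We show that its elementary transformations depend only on the class of the band in \(\Gamma\). Any relation whose terms can be placed in one system of disjoint discs can then be checked on \(M\). The remaining Steinberg relations follow by introducing a spare hyperbolic plane.

\section{Linear systems and boundary loops}\label{sec:geometry}

Let \(W\) be a smooth connected quasi-projective variety. Consider a morphism to \(W\) from a smooth algebraic curve, and a puncture of that curve. The image of a small circle around the puncture determines a conjugacy class in \(\pi_1(W)\). We call its elements \emph{boundary loops}.

\begin{lemma}\label{lem:filling}
Let \(\rho\) be a homomorphism from \(\pi_1(W)\) to a group, sending every boundary loop to an element of finite order. Let \(\gamma_1,\dots,\gamma_r\) be boundary loops. Then \(\rho\) factors through a quotient \(G\) of \(\pi_1(W)\) that is the fundamental group of a smooth projective surface, and in which each \(\gamma_i\) has the same order as \(\rho(\gamma_i)\).
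\end{lemma}

\begin{proof}
Choose a smooth projective compactification with simple normal crossings boundary. Blow up boundary points until each of the \(r\) curve germs meets at most one boundary component. Each \(\gamma_i\) is then trivial or conjugate to a power of the meridian \(\mu_j\) of a component. Let \(m_j\) be the order of \(\rho(\mu_j)\), and put
\[
 G=\pi_1(W)/\langle\!\langle\mu_j^{m_j}\rangle\!\rangle .
\]
The map induced by \(\rho\) is injective on the subgroup generated by \(\mu_j\), which gives the assertion about orders. By van Kampen, \(G\) is the fundamental group of the root stack of the boundary with orders \(m_j\). This stack is smooth, proper and effective, with projective coarse space. The fundamental group of any such Deligne--Mumford stack is that of a smooth projective surface \cite[Lemma~6]{HW26}.
\end{proof}

By \cite[Corollary~B]{JL26} and the Lefschetz theorem, \(\Gamma\) is the fundamental group of a smooth projective surface. Blow up the base points of a Lefschetz pencil of large degree. We obtain a fibration \(Z\to\mathbb P^1\) with \(\pi_1(Z)=\Gamma\), whose fibres \(C_t\) are irreducible with at most one node. The smooth fibres have genus \(q\geq1\). Let \(B\) be the complement of the critical values \(t_j\). For a smooth fibre \(C\), the map \(\pi_1(C)\to\Gamma\) is surjective. Its kernel is normally generated by the vanishing cycles \(\delta_j\), and these are nonseparating.

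Let \(L\) be the square of a sufficiently ample line bundle on \(Z\), and let \(n\) be its degree on the fibres. Thus \(n\) is even and as large as we wish. Put
\[
 W=\{(t,P)\mid t\in B,\ P\text{ is a reduced divisor of a section of }L|_{C_t}\}.
\]
Fix a general base point, with curve \(C\) and divisor \(P\). Let \(S\) be the fundamental group of the fibre of \(W\to B\) through it. The sequence
\begin{equation}\label{eq:nori}
 S\longrightarrow\pi_1(W)\longrightarrow\pi_1(B)\longrightarrow1
\end{equation}
is exact by \cite[Lemma~1.5]{Nor83}.

For large \(n\), a general plane section of the discriminant of \(L|_C\) has only nodes and cusps. Under this condition and \(n\geq q+4\), Shimada proved that \(S\) is the kernel of the natural map from the braid group of \((C,P)\) to \(H_1(C,\Z)\) \cite[Theorem~1.7]{Shi10}; see also \cite{DL81}. The group \(S\) is generated by meridians of the discriminant, which are half twists. Over a dense open subset of \(B\), the space \(W\) is a subbundle of the bundle of configuration spaces. Hence an element of \(\pi_1(W)\) conjugates the image of \(S\) according to its monodromy in the mapping class group of \((C,P)\).

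A \emph{disc} will mean a closed embedded disc \(D\subset C\) whose boundary avoids \(P\) and which does not contain all of \(P\). Its \emph{size} is the number of points of \(P\cap D\). Its braid group \(\Br(D)\) maps to \(S\). The braid group of \((C,P)\) is transitive on isotopy classes of discs of a given size. So is \(S\), because moving a point outside the disc realizes any class in \(H_1(C,\Z)\).

Let \(\widetilde C\to C\) be the \(\Gamma\)-cover. Let \(\widehat C\to\widetilde C\) be the pullback of the double cover of \(C\) branched along \(P\) that is defined by the square root of \(L\). Put
\[
 M=H_1(\widehat C,\F_p)^-,\qquad
 \langle x,y\rangle=\sum_{g\in\Gamma}\omega(x,gy)\,g .
\]
Here \(\omega\) is the intersection form, and the minus sign denotes the anti-invariant part for the involution of the double cover.

Triangulate \(C\) with vertex set \(P\). The anti-invariant chains of \(\widehat C\) form a complex \(\partial\colon K_2\to K_1\) of free \(R\)-modules, since the vertices are fixed by the involution. Thus \(M=\operatorname{coker}\partial\). Explicitly, \(M\) is spanned over \(\F_p\) by the classes \([a]\) of the circles lying over the edges \(a\) of \(\widetilde C\), with one relation
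\begin{equation}\label{eq:triangle}
 \pm[a]\pm[b]\pm[c]=0
\end{equation}
for each triangle. The dual cell decomposition gives \(M=\ker\partial^*\), and \(\partial^*\) is surjective because \(\widehat C\) is connected. Hence \(M\) is stably free of rank \(d=n+2q-2\). The form identifies \(\ker\partial^*\) with the dual of \(\operatorname{coker}\partial\), so it is unimodular.

The \(\Gamma\)-cover is defined over all of \(Z\), and the double cover is determined by its branch divisor up to its involution. Monodromy therefore gives a homomorphism
\[
 \rho\colon\pi_1(W)\longrightarrow\Un(M)/\{\pm1\}.
\]
The half twist along an arc \(a\) lifts to the Dehn twists about the circles over \(a\). With a suitable sign convention for \(\omega\), it acts as \(\tau_{[a]}\), where \(\tau_v(x)=x+\langle x,v\rangle v\).

\begin{proposition}\label{prop:group}
The homomorphism \(\rho\) factors through a quotient \(G\) of \(\pi_1(W)\) that is the fundamental group of a smooth projective surface and has the following properties.
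\begin{enumerate}
\item The \(p\)-th power of every half twist is trivial in \(G\). So is the square of the full twist of every disc of size three or five.
\item For each \(j\) and each \(c\in\{p,4\}\), there is an element of \(\ker(\pi_1(W)\to G)\) whose monodromy is supported in an annulus containing at most two points of \(P\). After \(P\) is forgotten, the core of the annulus is isotopic to \(\delta_j\), and the monodromy is the \(c\)-th power of the Dehn twist about it.
\item The map \(S\to G\) is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
A boundary loop gives a degenerating family of double covers mapping to \(Z\). After a finite base change it has a semistable model that still maps to \(Z\). The \(\Gamma\)-cover extends over this model and is trivial near the nodes. The monodromy on \(\widehat C\) is then a locally finite product of twists about disjoint curves, and its \(p\)-th power acts trivially on \(M\). Thus Lemma~\ref{lem:filling} applies. We specify the loops \(\gamma_i\).

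Take a meridian of the discriminant of \(L|_C\). It is a half twist, and its image has order \(p\). For \(m=3,5\), choose a section \(s_0\) of \(L|_C\) with one zero of order \(m\) and all other zeros simple. Choose \(s_1\) not vanishing at the multiple zero. The family \(s_0-z^ms_1\) gives, around \(z=0\), the full twist of a disc of size \(m\). Its square lifts to twists about null-homologous curves and lies in \(\ker\rho\). Since \(S\) is transitive on discs of a given size, these loops give (1).

Near the node of \(C_{t_j}\), write the fibration as \(t-t_j=xy\). Let \(t\) go around \(t_j\), and take the divisors on \(C_t\) of a fixed section of \(L\). A general section gives a boundary loop \(\varphi_j\). A general section vanishing at the node gives a boundary loop \(\psi_j\). Join both to the base point over the same path in \(B\). Their monodromies are supported in the vanishing annulus, and their lifts to \(\widehat C\) are the identity outside its preimage.

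For \(\varphi_j\), the annulus contains no point of the divisor and both covers are trivial over it. The monodromy is the twist about \(\delta_j\), and \(\rho(\varphi_j^p)=1\).

For \(\psi_j\), the annulus contains two points of the divisor, which make half a turn around it. The monodromy of \(\psi_j^2\) is the product of the twists about the two boundary curves. The double cover is nontrivial along each of them, because the section has a simple zero on each branch of the node. Hence \(\psi_j^4\) lifts to twists about curves whose classes are invariant under the involution. These classes are orthogonal to \(M\), so \(\rho(\psi_j^4)=1\).

Including all \(\varphi_j\) and \(\psi_j\) among the \(\gamma_i\) gives (2). By \eqref{eq:nori}, the quotient of \(G\) by the image of \(S\) is generated by the common images of \(\varphi_j\) and \(\psi_j\). Their orders divide both \(p\) and \(4\). This proves (3).
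\end{proof}

\section{Braid groups of discs}\label{sec:discs}

Assion and Wajnryb presented finite symplectic groups as quotients of braid groups \cite{Ass78,Waj91}. We need a presentation that uses only the relations of Proposition~\ref{prop:group}(1).

For odd \(m\), the braid group \(\Br_m\) acts on the first homology of the double cover of a disc with \(m\) branch points. This gives a homomorphism \(\Br_m\to\Sp_{m-1}(\Z)\). A'Campo proved that its image contains the principal congruence subgroup of level two \cite{AC79}. Brendle, Margalit and Putman proved that its kernel is generated by the squares of the twists about curves surrounding three or five points \cite[Theorem~C and the following paragraph]{BMP15}.

\begin{lemma}\label{lem:symplectic}
For odd \(m\geq5\), the quotient of \(\Br_m\) by the relations of Proposition~\ref{prop:group}(1) is \(\Sp_{m-1}(\F_p)\).
\end{lemma}

\begin{proof}
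Let \(\Lambda\subset\Sp_{m-1}(\Z)\) be the image of \(\Br_m\), and let \(\sigma\in\Lambda\) be the image of a half twist. The group in question is \(\Lambda/\langle\!\langle\sigma^p\rangle\!\rangle\). It is finite by the normal subgroup theorem \cite{Mar91}. By the congruence subgroup property \cite{BMS67}, it is a continuous quotient of the closure of \(\Lambda\) in \(\Sp_{m-1}(\widehat\Z)\). This closure is a product \(\prod_r\Lambda_r\) over the primes, with \(\Lambda_r=\Sp_{m-1}(\Z_r)\) for odd \(r\).

Since \(\sigma\) is unipotent, the closed subgroup generated by \(\sigma^p\) contains the \(r\)-component of \(\sigma\) for every \(r\ne p\). The conjugates of this component generate \(\Lambda_r\) topologically. The kernel of \(\Sp_{m-1}(\Z_p)\to\Sp_{m-1}(\F_p)\) has Frattini quotient \(\mathfrak{sp}_{m-1}(\F_p)\simeq\operatorname{Sym}^2\F_p^{m-1}\). The conjugates of \(\sigma^p\) map to the squares of the nonzero vectors, which span this space. They therefore generate that kernel topologically.
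\end{proof}

For a disc \(D\), let \(V(D)\) be the anti-invariant first homology of its double cover, with coefficients in \(\F_p\). If \(D\) has odd size \(m\), it is symplectic of dimension \(m-1\). A lift \(\widetilde D\subset\widetilde C\) identifies \(V(D)\) with a subspace \(V(\widetilde D)\subset M\). On this subspace \(\langle\ ,\ \rangle=\omega\), because the translates of \(\widetilde D\) are disjoint. Let \(G(D)\) be the image of \(\Br(D)\) in \(G\).

\begin{proposition}\label{prop:disc}
The action of \(\Br(D)\) on \(M\) by transvections induces a faithful action of \(G(D)\). Its image contains \(\tau_v\) for every \(v\in V(\widetilde D)\), and does not contain \(-1\).
\end{proposition}

\begin{proof}
Suppose that the size \(m\) is odd and at least five. The submodule \(R\otimes V(\widetilde D)\) is an orthogonal summand of rank \(m-1<d\), and \(\Br(D)\) acts trivially on its complement. All assertions follow from Lemma~\ref{lem:symplectic}. Since \(n\) is even, every disc lies in a disc of this kind. It remains only to find the transvections for the other sizes. This is immediate for \(m\leq2\), and for \(m=3\) two half twists generate \(\mathrm{SL}_2(\F_p)\).

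For even \(m\geq4\), choose discs \(D''\subset D\subset D'\) of sizes \(m-1\), \(m\) and \(m+1\). Let \(r\) span the radical of \(V(D)\), so that \(V(D)=r^\perp\) in \(V(D')\). The stabilizer of \(r\) in \(\Sp(V(D'))\) is the semidirect product of a Heisenberg group with \(\Sp(V(D''))\). The group \(G(D)\) contains the second factor. It also contains a half twist \(\tau_{v+cr}\), with \(v\in V(D'')\) and \(c\in\F_p\) both nonzero. The element \(\tau_{v+cr}\tau_v^{-1}\) lies in the Heisenberg group and outside its centre, so its conjugates generate that group. Thus \(G(D)\) is the whole stabilizer.
\end{proof}

For \(u,v\in M\), define an endomorphism of \(M\) by
\[
 (u\circ v)(x)=\langle x,u\rangle v+\langle x,v\rangle u .
\]
It is symmetric in \(u\) and \(v\), and \(gu\circ gv=u\circ v\) for \(g\in\Gamma\). If \(u,v\in V(\widetilde D)\) are orthogonal, then \(1+u\circ v=\tau_{u+v}\tau_u^{-1}\tau_v^{-1}\). Let \(E_D(u,v)\) be the element of \(G(D)\) that acts in this way. It does not depend on the lift, and it is unchanged when \(D\) is enlarged.

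Write \([x,y]=xyx^{-1}y^{-1}\). The following identities hold on \(M\), and hence in \(G(D)\):
\begin{align}
 [E_D(u,a),E_D(b,v)]&=E_D(u,v)^{\omega(b,a)}
   &&\text{if }u,v\perp u,v,a,b,\label{eq:comm}\\
 E_D(u,a)E_D(u,b)&=E_D(u,a+b)\,E_D(u,u)^{\omega(b,a)/2}
   &&\text{if }u\perp a,b.\label{eq:add}
\end{align}
All these elements have order dividing \(p\), and the exponents are read in \(\F_p\).

\section{Systems of discs}\label{sec:systems}

A \emph{system} \(\mathcal D\) is a finite family of pairwise disjoint discs, each with a chosen lift to \(\widetilde C\), whose union misses at least twelve points of \(P\). Let \(V(\mathcal D)\subset M\) be the sum of the subspaces of the lifted discs. A disc \emph{carries} \(\mathcal D\) if it has a lift containing all the chosen lifts.

Such a disc always exists. Attach the discs one at a time by bands avoiding \(P\). Moving the next disc along a loop in the complement of the others changes its band by any prescribed element of \(\pi_1(C)\).

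\begin{proposition}\label{prop:system}
Let \(D\) carry a system \(\mathcal D\), and let \(v\in V(\mathcal D)\). The element of \(G(D)\) acting as \(\tau_v\) does not depend on \(D\).
\end{proposition}

\begin{proof}
If \(v=\sum v_i\) is the decomposition according to the discs, then
\[
 \tau_v=\prod_i\tau_{v_i}\prod_{i<j}(1+v_i\circ v_j).
\]
It therefore suffices to consider two discs \(A,A'\) of the system and vectors \(u\in V(A)\), \(v\in V(A')\). Let \(a\) be an embedded arc from \(A\) to \(A'\), avoiding \(P\) and the interiors of both discs. Let \(D(a)\) be a regular neighbourhood of \(A\cup a\cup A'\), and put
\[
 E(u,v;a)=E_{D(a)}(u,v).
\]
We must show that two arcs give the same element if they differ by a loop that is trivial in \(\Gamma\). The first two steps below apply to any pair of disjoint discs missing at least five points of \(P\).

If we move \(a\) across one point of \(P\), the old and new neighbourhoods lie in a common disc. Hence \(E(u,v;a)\) depends only on the isotopy class of \(a\) in the complement of \(A\cup A'\), with \(P\) ignored.

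Next we prove invariance under homotopy. Choose a disc \(N\) of size three disjoint from \(A\cup A'\), and a basis \(e,f\) of \(V(N)\) with \(\omega(f,e)=1\). Move \(a\) so that it passes through \(N\), and write \(a=a'a''\). Formula \eqref{eq:comm} gives
\begin{equation}\label{eq:compose}
 E(u,v;a'a'')=[E(u,e;a'),E(f,v;a'')].
\end{equation}
Regard \(A,A',N\) as three points of \(C\). The pure braid group of \(A,A'\) is transitive on isotopy classes of arcs between them. It maps onto \(\pi_1(C)\times\pi_1(C)\), and the stabilizer of \(a\) maps onto the diagonal determined by \(a\). Every arc homotopic to \(a\) is thus obtained from \(a\) by a braid in the kernel. This braid is a product of conjugates of the full twist of \(A,A'\) and of its inverse. Lift each factor to a conjugate of the same twist in the pure braid group of the three points. The resulting braid \(\beta\) becomes trivial when either \(A\) or \(A'\) is forgotten. Consequently \(\beta(a')\) is isotopic to \(a'\) in the complement of \(A\cup N\), and \(\beta(a'')\) is isotopic to \(a''\) in the complement of \(N\cup A'\). The right side of \eqref{eq:compose} is unchanged by \(\beta\).

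Thus \(E(u,v;a)\) is defined for every homotopy class of paths \(a\). Formula \eqref{eq:compose} holds for all classes \(a',a''\), since they can be represented by disjoint arcs.

Finally, let \(\Pi\subset\pi_1(C,A)\) be the subgroup of those \(g\) for which \(E(u,v;ga)=E(u,v;a)\) for all \(a\). We show that it contains every conjugate of \(\delta_j\). Choose disjoint discs \(N_1,N_2\) of size three outside \(A\cup A'\), with bases \(e_1,f_1\) and \(e_2,f_2\) as above. Let \(\varphi\) be the element of Proposition~\ref{prop:group}(2) for a given \(c\in\{p,4\}\). The four discs lie in a disc of size at most \(n-6\). The complement of the annulus of \(\varphi\) is connected and contains a disc of that size. After conjugating \(\varphi\) by an element of \(S\), we may therefore assume that its annulus misses the four discs.

Let \(b\) be an arc from \(N_1\) to \(N_2\) crossing the annulus once. Then \(\varphi(b)\) is obtained from \(b\) by inserting \(\delta_j^{\pm c}\). Since \(\varphi\) is trivial in \(G\), the groups \(G(D(b))\) and \(G(D(\varphi(b)))\) coincide. Since \(\delta_j\) is trivial in \(\Gamma\), the elements \(E(f_1,e_2;b)\) and \(E(f_1,e_2;\varphi(b))\) of this group act in the same way on \(M\). They are equal by Proposition~\ref{prop:disc}. Two applications of \eqref{eq:compose} give
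\[
 E(u,v;a'\,b\,a'')=E(u,v;a'\,\varphi(b)\,a'')
\]
for all paths \(a'\) from \(A\) to \(N_1\) and \(a''\) from \(N_2\) to \(A'\). Hence \(\Pi\) contains every conjugate of \(\delta_j^c\). As \(p\) and \(4\) are coprime, it contains every conjugate of \(\delta_j\), and so the kernel of \(\pi_1(C)\to\Gamma\).
\end{proof}

Let \(G(\mathcal D)\) be the subgroup generated by the elements in Proposition~\ref{prop:system}. It acts faithfully on \(M\). For orthogonal \(u,v\in V(\mathcal D)\), it contains an element \(E(u,v)\) acting as \(1+u\circ v\), and these elements satisfy \eqref{eq:comm} and \eqref{eq:add}. They are unchanged if we enlarge the system. They are also unchanged if we translate \(u\), \(v\) and all the lifts by one element of \(\Gamma\).

\section{Root subgroups}\label{sec:roots}

We recall the definitions used in Theorem~A. Suppose that \(e_{\pm1},\dots,e_{\pm k}\in M\) satisfy \(\langle e_{-i},e_i\rangle=1\) for \(i>0\), and \(\langle e_i,e_j\rangle=0\) for \(j\ne-i\). Let \(H\) be their span over \(R\), and write \(M=H\oplus M_0\) with \(M_0=H^\perp\). Let \(\varepsilon_1,\dots,\varepsilon_k\) be a basis of \(\mathbb R^k\), and put \(\varepsilon_{-i}=-\varepsilon_i\). Give \(Re_i\) the weight \(\varepsilon_i\), and \(M_0\) the weight zero.

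The nonzero weights of skew-adjoint endomorphisms form a root system of type \(BC_k\), with root spaces
\[
 \mathfrak u_{\varepsilon_i+\varepsilon_j}=e_i\circ Re_j\quad(j\ne-i),\qquad
 \mathfrak u_{\varepsilon_i}=e_i\circ M_0 .
\]
Here \(e_i\circ ae_i\) is the map \(x\mapsto\langle x,e_i\rangle(a+\bar a)e_i\). The root subgroup \(X_\alpha\subset\Un(M)\) is generated by the elements \(1+\xi+\xi^2/2\) with \(\xi\) in \(\mathfrak u_\alpha\) or \(\mathfrak u_{2\alpha}\). These subgroups generate \(\EU(M)\). Call two roots \emph{opposite} if one is a negative multiple of the other. The group \(\StU(M)\) is generated by the \(X_\alpha\), with the inclusions \(X_{2\alpha}\subset X_\alpha\), subject to their group laws and to the commutator formulas that hold in \(\Un(M)\) for roots that are not opposite. It is Petrov's odd unitary Steinberg group for the maximal form parameter \cite{Pet05}.

We now choose the vectors \(e_i\). Fix a Riemannian metric on \(C\) and \(k\) distinct points. Take \(\eta>0\) such that \(100\eta\) is less than the injectivity radius and the distances between the points. Choose a triangulation with simplices of diameter less than \(\eta\), and a triangle containing each point. We require \(n\) to exceed the number of vertices by at least twelve; this bound depends only on \(q\) and \(k\). Subdivide other triangles until there are exactly \(n\) vertices. Transporting these data by an isotopy, we may assume that the vertex set is \(P\).

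Let \(N_1,\dots,N_k\) be discs of size three and diameter less than \(2\eta\) around the chosen triangles. Fix lifts \(\widetilde N_i\) and bases \(e_i,e_{-i}\) of \(V(\widetilde N_i)\) with \(\omega(e_{-i},e_i)=1\).

Call a disc \emph{small} if it is round, of radius less than \(20\eta\), and its boundary avoids all the \(N_i\). It contains at most one \(N_i\) and is disjoint from the others. Each edge \(a\) lies in a small disc \(D_a\) of radius less than \(5\eta\). Any two of these that meet lie in a common small disc, as do the three belonging to a triangle. Each system used below consists either of all the \(N_i\), or of at most two small discs and at most five of the \(N_i\). Since \(k\geq12\), enough points of \(P\) remain outside.

For an edge \(a\) of \(\widetilde C\), let \(\widetilde D_a\) be the corresponding lifted disc, and let \(m_a\) be the projection of \([a]\) to \(M_0\). The difference \([a]-m_a\) is zero or comes from a lift of some \(N_i\) inside \(\widetilde D_a\). Hence \(m_a\in V(\widetilde D_a)\). The \emph{basic elements} of \(G\) are
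\[
 E(e_i,ge_j)\quad(j\ne\pm i,\ g\in\Gamma),\qquad E(e_i,m_a),
\]
with roots \(\varepsilon_i+\varepsilon_j\) and \(\varepsilon_i\) respectively. Section~\ref{sec:systems} defines them, except for \(E(e_i,m_a)\) when \(N_{|i|}\subset D_a\). For this case we use the symmetric group \(\mathfrak S_k\) permuting the planes. It lies in the group \(\Sp_{2k}(\F_p)\) of the system \(\{\widetilde N_1,\dots,\widetilde N_k\}\).

\begin{lemma}\label{lem:permute}
The remaining basic elements can be defined so that conjugation by \(\mathfrak S_k\) acts on all basic elements by permuting the indices.
\end{lemma}

\begin{proof}
Consider first \(E(e_i,ge_j)\). A transposition involving at most one of \(|i|,|j|\) lies with this element in the group of a single system: use the given lift for the common disc, and the same translate of the fixed lift for the other disc of the transposition. The conjugate can then be read from the action on \(M\). Such transpositions generate \(\mathfrak S_k\).

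Now fix \(a\), and call an index \emph{free} if its disc is disjoint from \(D_a\). Let \(j,l\) be distinct free indices. The same argument shows that \((j\,l)\) conjugates \(E(e_{\pm j},m_a)\) to \(E(e_{\pm l},m_a)\). It also shows that \((i\,l)\) centralizes \(E(e_{\pm j},m_a)\) when \(i\) is a third free index. If \(i\) is not free, then \(\widetilde D_a\) contains a translate \(g\widetilde N_i\). The system \(\{\widetilde D_a,g\widetilde N_l,\widetilde N_j\}\) then gives the same conclusion for \((i\,l)\). Thus the stabilizer of \(j\) centralizes \(E(e_{\pm j},m_a)\), and conjugation defines the missing elements unambiguously.
\end{proof}

We continue to write \(E(gu,gv)=E(v,u)=E(u,v)\) for basic elements. The \emph{positions} of \(E(e_i,ge_j)\) are \(|i|\) and \(|j|\). Those of \(E(e_i,m_a)\) are \(|i|\) and \(0\). The use of a spare index in the next proof is familiar from finite presentations of linear Steinberg groups; compare \cite{KM99}.

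\begin{lemma}\label{lem:commutators}
For \(l>0\) with \(l\ne|i|\), the element
\[
 \ell_i(g)=[E(e_i,e_l),E(e_i,ge_{-l})]
\]
does not depend on \(l\). It has order \(p\), equals \(\ell_i(g^{-1})\), and acts as \(1+e_i\circ ge_i\). Assign it the root \(2\varepsilon_i\), and call the basic elements and the \(\ell_i(g)\) \emph{generators}. If two generators have roots \(\alpha,\beta\) that are not opposite, their commutator is a product of generators with roots \(r\alpha+s\beta\), where \(r,s\geq1\).
\end{lemma}

\begin{proof}
Take two basic elements with roots that are not opposite, and suppose first that they have at most one position in common. If both have position \(0\) and their small discs meet, replace these discs by a common small disc. By Lemma~\ref{lem:permute}, we may assume that the \(N_i\) involved are disjoint from the small discs. Translate the two vectors of the second element so that the lifts of the common disc, if there is one, agree. Both elements now belong to the group of one system. Their commutator is given by \eqref{eq:comm}: it is trivial or a power of a basic element with root \(\alpha+\beta\).

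If both positions are common, we can write the elements as \(x=E(e_i,u)\) and \(x'=E(e_i,v)\), where \(u,v\) belong to the same position. Choose an unused index \(l>0\) and put
\[
 y=E(e_i,e_l),\qquad y'=E(e_{-l},v),\qquad z=[x,y'].
\]
The first case shows that \(x'=[y,y']\) and that \(z\) is a power of \(E(e_i,he_{-l})\) for some \(h\in\Gamma\). It also shows that \(x\) commutes with \(y\), and \(z\) with \(x'\). Therefore
\[
 xx'x^{-1}=[y,zy']=[y,z]\,zx'z^{-1}=[y,z]\,x',
\]
that is,
\begin{equation}\label{eq:spare}
 [x,x']=[y,z].
\end{equation}

Take \(u=e_j\) and \(v=ge_{-j}\) with \(j>0\). Then \(z=E(e_i,g^{-1}e_{-l})\). So \(\ell_i(g)\) formed with the index \(j\) equals \(\ell_i(g^{-1})\) formed with any other index \(l\). Using three indices gives both independence of the index and \(\ell_i(g)=\ell_i(g^{-1})\). The action on \(M\) is computed as in \eqref{eq:comm}.

Choosing the auxiliary index to be unused, we see that \(\ell_i(g)\) commutes with every basic element not involving \(e_{-i}\). It follows that \(\ell_i(g)\) commutes with \(\ell_j(h)\) for \(j\ne-i\). It also commutes with the two elements whose commutator it is. Hence it has order \(p\), and the right side of \eqref{eq:spare} is always a power of some \(\ell_i(h)\).

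It remains to conjugate \(\ell_i(g)\) by \(x=E(e_{-i},he_j)\). Write \(\ell_i(g)=[y,y']\), with \(y=E(e_i,e_l)\), \(y'=E(e_i,ge_{-l})\) and \(l\) unused. Then \(xyx^{-1}=zy\) and \(xy'x^{-1}=z'y'\), where \(z\) is a power of \(E(he_j,e_l)\) and \(z'\) is a power of \(E(he_j,ge_{-l})\). The commutators \([y,z']\) and \([z,y']\) are powers of generators with root \(\varepsilon_i+\varepsilon_j\). The commutator \([z,z']\) is a power of a generator with root \(2\varepsilon_j\). These three commutators and \([y,y']\) centralize \(y,y',z,z'\). Thus
\[
 x\,\ell_i(g)\,x^{-1}=[zy,z'y']=[z,z']\,[z,y']\,[y,z']\,\ell_i(g),
\]
as required.
\end{proof}

\begin{proposition}\label{prop:unipotent}
Let \(\lambda\) be a linear functional taking distinct nonzero values on the roots. The subgroup \(G_\lambda\) generated by the generators whose roots satisfy \(\lambda(\alpha)>0\) maps injectively under \(\rho\). For each root \(\alpha\), the generators with root \(\alpha\) or \(2\alpha\) generate a subgroup that maps isomorphically onto \(X_\alpha\).
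\end{proposition}

\begin{proof}
Each element of \(\rho(G_\lambda)\) has a unique unipotent representative in \(\Un(M)\), so \(G_\lambda\) acts on \(M\). For a positive root \(\alpha\), let \(F_\alpha\) be the subgroup generated by the generators whose roots \(\beta\) satisfy \(\lambda(\beta)\geq\lambda(\alpha)\). Define \(F_\alpha^+\) using strict inequality. By Lemma~\ref{lem:commutators}, both are normal in \(G_\lambda\). The quotient \(Q_\alpha=F_\alpha/F_\alpha^+\) is an \(\F_p\)-vector space spanned by the generators with root \(\alpha\). Taking the component of weight \(\alpha\) of the action gives a linear map
\[
 Q_\alpha\longrightarrow\mathfrak u_\alpha .
\]
Both assertions follow once we show that these maps are isomorphisms.

For \(\alpha=\varepsilon_i+\varepsilon_j\) with \(j\ne\pm i\), the generators map to the basis \((e_i\circ ge_j)_{g\in\Gamma}\). For \(\alpha=2\varepsilon_i\), there is one generator for each set \(\{g,g^{-1}\}\). The corresponding elements \(g+g^{-1}\) form a basis of the symmetric elements of \(R\), since \(p\) is odd.

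Let \(\alpha=\varepsilon_i\). Consider a triangle of \(\widetilde C\) and a small disc containing the discs of its three edges. After permuting indices, \(N_{|i|}\) is disjoint from it. By \eqref{eq:add}, the elements \(E(e_i,m_a)\) satisfy the relation \eqref{eq:triangle} modulo powers of \(E(e_i,e_i)=\ell_i(1)\), which lie in \(F_\alpha^+\). So \([a]\mapsto E(e_i,m_a)\) defines a surjection \(M\to Q_\alpha\). It kills \(H\), because \(H\) is spanned by classes of edges with \(m_a=0\). The composite \(M_0\to Q_\alpha\to\mathfrak u_\alpha\) is the isomorphism \(m\mapsto e_i\circ m\). Hence the second map is an isomorphism.
\end{proof}

\section{Proof of Theorem~A}\label{sec:proof}

The commutator formulas show that \(\StU(M)\) is perfect. We also use Voronetsky's centrality theorem \cite[Theorem in \S1]{Vor20} in the following form. If \(k\geq4\) and the coefficient ring is a finite module over a central subring fixed by the involution, then the kernel of \(\StU(M)\to\Un(M)\) is central.

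\begin{lemma}\label{lem:finite}
Every finite-dimensional representation \(\theta\) of \(\StU(M)\) over a field of characteristic different from \(p\) has finite image.
\end{lemma}

\begin{proof}
The root subgroups have exponent dividing \(p^2\), so their images are finite by Burnside's theorem. Write \(x_{ij}(a)\) for the root element \(1+e_i\circ ae_j\), where \(j\ne\pm i\). For distinct \(|i|,|j|,|l|\) we have
\[
 x_{ij}(a)=x_{ji}(\bar a),\qquad [x_{ij}(a),x_{-j,l}(b)]=x_{il}(\pm ab).
\]
Hence \(J=\{a\in R\mid\theta(x_{ij}(a))=1\}\) does not depend on \(i,j\). It is a two-sided ideal of finite index, stable under the involution.

For \(a\in J\), the commutator of \(x_{ij}(a)\) with \(x_{i,-j}(1)\) shows that \(\theta\) kills \(1+e_i\circ ae_i\). Its commutators with \(X_{-\varepsilon_j}\) then show that \(\theta\) kills the root elements defined by \(e_i\circ am\), for \(m\in M_0\). Thus \(\theta\) kills the kernel of the surjection from each root subgroup for \(M\) onto the corresponding root subgroup for \(M/JM\). It therefore factors through \(\StU(M/JM)\). Since \(R/J\) is finite, this group is a perfect central extension of a finite group. It is finite by Schur's theorem.
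\end{proof}

\begin{proof}[Proof of Theorem~A]
Let \(G=\pi_1(Y)\) be given by Proposition~\ref{prop:group}, with \(n\) as large as Section~\ref{sec:roots} requires. Proposition~\ref{prop:unipotent} lifts each root subgroup to \(G\). Two roots that are not opposite are both positive for some \(\lambda\). The corresponding commutator formula is a relation in \(G_\lambda\), and it holds because \(\rho\) is injective there. We obtain a homomorphism \(\StU(M)\to G\) whose composite with \(\rho\) is the natural map. We show that it is surjective.

The group \(G\) is generated by half twists, by Proposition~\ref{prop:group}(3). Those along edges of the triangulation suffice. Indeed, let \(a\) be an arc between two points of \(P\) crossing the edges a minimal number of times. If there is no crossing, it is isotopic to an edge. Otherwise the first edge crossed is opposite to the initial point of \(a\) in a triangle. One of its ends is therefore not an end of \(a\). Follow this edge from that end until it first meets \(a\), cut \(a\) there, and join both halves to the chosen end. This gives two arcs with fewer crossings, which together with \(a\) bound a triangle containing no further point of \(P\). The half twist along \(a\) lies in the group generated by their half twists, and we conclude by induction.

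Let \(\sigma_a\) be the half twist along an edge, and choose \(N_l\) disjoint from \(D_a\). In the group of the system \(\{\widetilde D_a,\widetilde N_l\}\) we have
\[
 \sigma_a^2=E([a],[a])=\bigl[E([a],e_l),E(e_{-l},[a])\bigr].
\]
Here \([a]\) is the sum of \(m_a\) and an \(\F_p\)-linear combination of \(ge_i\) and \(ge_{-i}\), for some \(g\in\Gamma\) and some positive \(i\ne l\). By \eqref{eq:add}, both entries of the commutator are products of generators. Since \(\sigma_a\) has odd order, it lies in the image of \(\StU(M)\). Thus \(\StU(M)\to G\) is surjective, and \(\rho(G)=\PEU(M)\).

Lemma~\ref{lem:finite} gives the assertion about representations. Suppose that \(\Gamma\) is virtually abelian, with a free abelian normal subgroup \(A\) of finite index. Then \(R\) is finite over the central subring of \(\F_p[A]\) fixed by conjugation and by the involution. So \(\StU(M)\to\EU(M)\) has central kernel. The second centre of a perfect group equals its centre, and hence \(\StU(M)\to\PEU(M)\) also has central kernel. The same follows for \(G\to\PEU(M)\).
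\end{proof}

\begin{proof}[Proof of Corollary~B]
Apply Theorem~A to the fundamental group \(\Gamma\) of a curve of genus two. It maps onto a free group of rank two. Its irreducible representations \(V\) of dimension \(s\) over \(\overline{\F}_p\) therefore include a family of dimension \(s^2+1\) modulo conjugacy. Regard \(V\) as a right \(R\)-module. The group \(\StU(M)\) acts on \(V\otimes_RM\), and for \(a\in R\) the trace of \(x_{12}(a)\,x_{-2,-1}(1)\) on this space is
\[
 ds-\operatorname{tr}_V(a+\bar a).
\]
Characters of distinct irreducible representations are linearly independent, and \(p\ne2\). These traces therefore determine the pair \(\{V,V^\vee\}\). The resulting map to the \(\mathrm{SL}_{ds}\)-character variety of the finitely generated perfect group \(\EU(M)\) has finite fibres. Passing to \(\mathrm{PGL}_{ds}\) preserves this property, and the projective representations factor through \(\PEU(M)\). Since \(\pi_1(Y)\) maps onto \(\PEU(M)\), its character variety has dimension at least \(s^2+1\).
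\end{proof}

\end{document}
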